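# Cylindrical Collapse of Perfect Fluid beyond the High-Speed Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether pressure stops the collapse of a cylindrical perfect fluid, and we use the full Einstein–Euler equations. If $\int^\infty dp/(\rho+p)$ converges, we construct exact solutions in which an initially regular shell of arbitrary mass falls into the axis and forms a globally naked scalar curvature singularity. They tend to Morgan's null dust solution as the speed tends to that of light. If the integral diverges, no axis of this type can absorb the fluid. We also prove that, if the energy per particle grows faster than $\exp(A\sqrt{\ln n})$ in the number density $n$, no layer of fluid can approach a regular axis. The threshold for $A$ is fixed by the $C$-energy. This result holds for every speed, allows shocks, and covers every fluid with $p/\rho$ bounded away from 0 and 1.

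## 1. Introduction

Cylindrical collapse is the simplest model of collapse that includes gravitational radiation. Under the usual energy conditions it produces no trapped cylinders [1, 2], so that its outcome depends on whether the matter can resist compression. Morgan's solution [3] describes a shell of null dust which falls into the axis and leaves a conical singularity.

Nakao and Morisawa [4] treated a fast shell of perfect fluid as a linear perturbation of Morgan's solution. For $p\propto\rho^{1-q}$ they found that the perturbation stays finite, which suggests that a naked singularity forms. For $p/\rho$ bounded below they found that it diverges, which suggests a bounce. They noted that a definite conclusion requires an analysis to full order.

Later work extended the linear calculation to two fluids [5] and to the causal future of the singularity for dust [6]. Nakao, Harada, Kurita and Morisawa [7] solved the nonlinear problem numerically for dust, with a "settling down" boundary condition under which the axis absorbs the matter. The expectation that pressure halts the collapse is supported by Piran's simulations [8] and by the stability of cylindrical polytropes [9]. Apostolatos and Thorne [10] proved an analogous statement for a thin shell of counter-rotating dust. Naked singularities with pressure have been constructed rigorously in spherical symmetry [11]. We know of no corresponding theorem for either of the two cylindrical conclusions of Ref. [4].

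Here we prove nonlinear forms of both. For soft fluids we construct exact collapsing solutions (Theorem 1). We show that the softness condition is necessary for this type of collapse (Theorem 2); in particular, $p/\rho\to0$ is not enough. For harder fluids we bound the radius of every layer from below, without assuming high speed or weak gravity (Theorem 3).

The field equations are collected in §2. We state the existence theorem in §3 and prove it in §4. The two results on the halting of collapse are in §5, and §6 discusses what remains open. Both $8\pi G$ and the speed of light are set to one, and $c$ denotes the speed of sound.

## 2. Basic equations for a cylindrical perfect fluid

The metric is
$$ds^2=e^{2\omega}(-dt^2+dr^2)+e^{2\psi}dz^2+e^{-2\psi}R^2d\varphi^2,\qquad \omega=\gamma-\psi ,$$
where $\gamma,\psi,R$ depend on $t$ and $r$. We write $u=t-r$, $v=t+r$ and $\partial_\pm=\partial_t\pm\partial_r$. The 4-velocity is $e^{-\omega}U$, where
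$$U=\cosh\theta\,\partial_t-\sinh\theta\,\partial_r ,$$
so $\theta>0$ means infall. The Einstein equations [4, 12] consist of the wave equations
$$R_{tt}-R_{rr}=S:=Re^{2\omega}(\rho-p),\tag{2.1}$$
$$\psi_{tt}-\psi_{rr}+\frac{R_t\psi_t-R_r\psi_r}{R}=\frac{S}{2R},\tag{2.2}$$
$$\gamma_{tt}-\gamma_{rr}=\psi_r^2-\psi_t^2-e^{2\omega}p,\tag{2.3}$$
and the constraints
$$C_\pm:=\partial_\pm^2R-2\partial_\pm\gamma\,\partial_\pm R+2R(\partial_\pm\psi)^2+Re^{2\omega}(\rho+p)e^{\pm2\theta}=0 .\tag{2.4}$$
Suppose that only (2.1)–(2.3) and $\nabla^\mu T_{\mu\nu}=0$ hold. Then the only nonzero components of $G_{\mu\nu}-T_{\mu\nu}$ are the $\pm\pm$ components, $-C_\pm/R$. The Bianchi identity therefore gives
$$\partial_\mp C_\pm=0.\tag{2.5}$$
Thorne's $C$-energy [12] is $(1-f)/8G$, where $f=e^{-2\gamma}(R_r^2-R_t^2)$.

For a barotropic fluid, let $n$ be the number density and $h=(\rho+p)/n$ the enthalpy per particle. Then $d\ln h=c^2d\ln n=dp/(\rho+p)$. The fluid equations are
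$$\partial_t(Re^\omega n\cosh\theta)=\partial_r(Re^\omega n\sinh\theta),\qquad 
\partial_t(e^\omega h\sinh\theta)=\partial_r(e^\omega h\cosh\theta).\tag{2.6}$$
With $\xi=\int_0^nc\,dn/n$ and $X=\sinh\theta\,\partial_t-\cosh\theta\,\partial_r$, they become
$$U\xi=-c\{X\theta+U(\omega+\ln R)\},\qquad U\theta=-cX\xi-X\omega .\tag{2.7}$$
As in Ref. [13], we impose this form also where $n=0$.

We shall use $(r,v)$ as coordinates. Let $D=-\partial_-$ be the $r$-derivative at fixed $v$, and $\partial_v=\partial_t$ the $v$-derivative at fixed $r$. Subscripts $r$ and $t$ keep their original meaning. Adding and subtracting the equations (2.7), we obtain
$$(D-a_\pm\partial_v)(\theta\pm\xi)=\frac{Q_\pm}{r}+G_\pm ,\tag{2.8}$$
where
$$\lambda_\pm=e^{-2\theta}\frac{1\mp c}{1\pm c},\qquad a_\pm=\frac{2\lambda_\pm}{1-\lambda_\pm},\qquad Q_\pm=\frac{\mp c}{1\pm c\coth\theta},$$
$$G_\pm=\frac1{1-\lambda_\pm}\Big\{(\partial_--\lambda_\pm\partial_+)\omega\pm\frac{c}{1\pm c}(\partial_-+e^{-2\theta}\partial_+)\ln\frac Rr\Big\}.$$

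## 3. High-speed collapse to full order

We make two regularity assumptions on the equation of state.

**(E1)** For some integer $m\ge2$, $c$ is a smooth function of $y=n^{1/m}\in[0,\infty)$, with $c(0)=0$, $c'(0)>0$, and $0<c\le c_*<1$ for $y>0$. We normalize $h(0)=1$ and $\rho(0)=0$.

**(E2)** The function $\beta=d\ln c/d\ln n$ and each of its derivatives with respect to $\ln n$ are bounded for $n\geq1$, and $\limsup_{n\to\infty}|\beta|<1$.

By (E1), the dilute fluid behaves as a polytrope of exponent $1+2/m$. We call the fluid *soft* if
$$h_\infty:=\lim_{n\to\infty}h<\infty,\qquad\text{that is,}\qquad\int^\infty\frac{dp}{\rho+p}<\infty .\tag{3.1}$$
For a soft fluid, $c\to0$, $\rho/n\to h_\infty$ and $p/n\to0$ as $n\to\infty$. The high-density law $p=K\rho^{1-q}$ with $0<q<1$ satisfies (E2) and (3.1), with $\beta\to-q/2$. So does $c^2=(\ln n)^{-\nu}$ with $\nu>1$.

Morgan's solution is $R=r$, $\psi=0$, $\gamma=\gamma_B(v)$. We take $\gamma_B$ smooth, zero for $v\le0$ and constant for $v\ge\ell$, with $\gamma_B'>0$ in between. We assume that
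$$|\partial_v^j\gamma_B'|\le C_{j,\eta}(\gamma_B')^{1-\eta}\qquad\text{for all }j\text{ and all }\eta\in(0,1).\tag{3.2}$$
Any positive multiple of $\exp[-1/v(\ell-v)]$ is an allowed $\gamma_B'$, so the mass need not be small. The speed of the shell is described by a small parameter $\epsilon$ and a smooth function $b(v)>0$ whose derivative has compact support. Define $\theta_a(v)>0$ by $h_\infty\cosh\theta_a=\epsilon^{-1/2}b$.

**Theorem 1.** *Assume (E1), (E2) and (3.1). Fix $\gamma_B$, $b$ and $T>0$. For every sufficiently small $\epsilon$ there is a smooth solution of the Einstein–Euler equations on $\{t\ge-T,\ r>0\}$ with the following properties.*

*(i) The data at $t=-T$ are regular. They are Minkowskian near the axis, the fluid has compact radial support, and $f$ has a positive lower bound.*

*(ii) In the region $v\le\ell+1$, which contains the fluid, the functions $R-r$, $\psi$, $\gamma-\gamma_B$ and their first derivatives are $O(\epsilon)$, uniformly up to $r=0$. For every $\eta>0$,*
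$$h\cosh\theta=\epsilon^{-1/2}b(v)\{1+O(\epsilon r^{1-\eta})\}.$$

*(iii) Every fluid element reaches $r=0$ in finite proper time, at some $t\in(0,\ell)$. On this segment of the axis the Ricci scalar diverges, with*
$$\lim_{r\to0}\,r\,R^\mu{}_\mu=\frac{e^{-2\gamma_B}\gamma_B'}{\sinh\theta_a\cosh\theta_a}>0 .\tag{3.3}$$

*(iv) From each point of this segment, a future-complete outgoing null ray reaches $R=\infty$.*

By (ii), the deficit of the speed from that of light is $1-\tanh\theta\simeq\epsilon h^2/2b^2$, and (3.1) is the condition that it stays small. All scalar curvature polynomials vanish in Morgan's solution, whereas (3.3) is a scalar singularity.

As for Morgan's solution, the region beyond the Cauchy horizon $u=0$ depends on a boundary condition at the singularity. Our solutions are of the settling down type of Ref. [7]: the axis absorbs the matter, and the metric functions have bounded first derivatives.

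## 4. Construction of the exact solution

We prescribe the behavior at $r=0$ and integrate outward, with $r$ as the evolution variable. The solution is obtained as a limit of solutions that start at $r=\delta$, as in the Fuchsian method of Refs. [14, 15]. The particular difficulty here is that the density takes all values between $0$ and $\infty$ near each end of the singular segment.

We first work in $0<r\le L:=T+\ell+4$. Let $\|\cdot\|$ be the $H^s(I)$ norm in $v$ at fixed $r$, where $s\ge2$ and $I$ is a large fixed interval. Constants implied by $\lesssim$ are independent of $\epsilon$, $\delta$ and $r$. The exponent $\eta>0$ is arbitrarily small and may change from line to line. Choose
$$\max\Big(\tfrac12,\limsup_{n\to\infty}|\beta|\Big)<\beta_*<1,\qquad \frac{1+\beta_*}2<\sigma<1,\qquad\kappa=\frac{\sigma-\beta_*}2 .$$

### 4.1 Leading terms

Define $w(v)\geq0$ by $w^mb=e^{-2\gamma_B}\gamma_B'$. By (3.2), $w$ is smooth and $|\partial_v^jw|\lesssim w^{1-\eta}$. On each line of constant $v$, take the steady supersonic flow
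$$h(n_0)\cosh\theta_0=\epsilon^{-1/2}b,\qquad rn_0\sinh\theta_0=\epsilon^{1/2}w^m .\tag{4.1}$$
With $x=\epsilon/r$, these equations give $n_0(b^2/h(n_0)^2-\epsilon)^{1/2}=xw^m$. The logarithmic derivative of the left side in $n_0$ is $1-c^2\coth^2\theta_0$, which is bounded below by a positive constant for small $\epsilon$. Hence there is a unique solution for all $r>0$, with $n_0$ comparable to $xw^m$ and $e^{-2\theta_0}$ comparable to $\epsilon$. Differentiating (4.1) gives
$$D(\theta_0\pm\xi_0)=\frac{Q_\pm(\theta_0,\xi_0)}r,\qquad -rD\ln n_0=\frac1{1-c^2\coth^2\theta_0}\ge1 ,\tag{4.2}$$
the second relation holding where $w>0$.

To treat low and high densities together, put $\zeta=\ln(1+y)$. By (E1) and (E2), the functions $c$, $h$, $\rho/n$ and $\beta=dc/d\xi$ have bounded $\zeta$-derivatives of all orders. The function $d=d\xi/d\zeta=mc(1+y)/y$ satisfies
$$|\partial_\zeta^jd|\lesssim d,\qquad (1+n)^{-\beta_*}\lesssim d\lesssim1 .\tag{4.3}$$
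We extend $c$, and with it the other functions of state, smoothly to small negative $y$.

Put $Y=x^{1/m}w$. By implicit differentiation, $\zeta_0$ and $y_0/Y$ are functions of $\ln(1+Y)$ and $b$ with bounded derivatives. Moreover,
$$\frac{|\partial_v^jY|}{1+Y}\lesssim\frac{x^{1/m}w^{1-\eta}}{1+x^{1/m}w}\le\min(w^{-\eta},x^{\eta/m}).$$
It follows that, for $j\ge1$,
$$|\partial_v^j\zeta_0|+|\partial_v^j\theta_0|\lesssim\min(w^{-\eta},r^{-\eta}),\qquad \|r\rho_0\|+\|rp_0\|\lesssim\epsilon .\tag{4.4}$$
In the last bound the factor $w^m$ absorbs the loss $w^{-\eta}$. For $x\le1$ we also have $\|y_0\|\lesssim x^{1/m}$.

The leading metric functions are $R=r$ and the functions $\psi_0,\gamma_0$ defined by
$$D\psi_0=-\frac{e^{2\gamma_B}}{2r}\int_0^r r'(\rho_0-p_0)\,dr',\qquad 
D\gamma_0=-\gamma_B'(1-\tanh\theta_0)+e^{2\gamma_B}rp_0 ,\tag{4.5}$$
with $\psi_0=0$ and $\gamma_0=\gamma_B$ at $r=0$. The integral is taken at fixed $v$. Equations (4.1) give $\gamma_B'D\tanh\theta_0=-e^{2\gamma_B}rDp_0$, and so $D^2\gamma_0=e^{2\gamma_B}p_0$. By (4.4), $\|D\psi_0\|+\|D\gamma_0\|\lesssim\epsilon$ for every $s$. Since $\partial_r^2-\partial_t^2=D^2+2D\partial_v$, we have
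$$\Big(\partial_r^2-\partial_t^2+\frac1r\partial_r\Big)\psi_0=-\tfrac12e^{2\gamma_B}(\rho_0-p_0)+O(\epsilon),\qquad(\partial_r^2-\partial_t^2)\gamma_0=e^{2\gamma_B}p_0+O(\epsilon),\tag{4.6}$$
where the errors are measured in $\|\cdot\|$.

### 4.2 Remainders

A hat denotes the difference from the leading term, and $W_\pm=\hat\theta\pm\hat\xi$. We solve (2.1)–(2.3) and (2.8) from $r=\delta$, where we set $W$, $\hat R$, $\hat\psi$, $\hat\gamma$ and the first derivatives of the last three to zero.

When the first derivatives of the metric functions are included as unknowns, this is a symmetric hyperbolic system in $r$. We use the standard theory [16, Ch. 2]. A smooth solution continues as long as it stays in a compact subset of the state space with bounded $C^1$ norm, and its higher Sobolev norms are then controlled by their initial values.

Assume, on an interval starting at $\delta$, that
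$$\|W\|+\|\partial\hat R\|\le\epsilon^{3/4}r^\sigma,\qquad\|\partial\hat\psi\|+\|\partial\hat\gamma\|\le\epsilon^{3/4},\tag{4.7}$$
where $\partial=(\partial_t,\partial_r)$. We shall improve these bounds.

The flow lines satisfy $dv/dr=-2/(e^{2\theta}-1)=O(\epsilon)$. The first equation in (2.7) preserves the sign of $\xi$ along them, because $c$ is a smooth multiple of $\xi$ near $\xi=0$. Hence $y\ge0$, and the fluid lies in $-C\epsilon r\le v\le\ell$. By finite speed of propagation,
$$(R,\psi,\gamma)=(r,0,0)\ \text{ for }v<-C\epsilon r,\qquad (R,\psi,\gamma)=(r,0,\gamma_B(\ell))\ \text{ for }u>\ell ,\tag{4.8}$$
and all remainders are supported inside $I$.

To estimate the density, we invert
$$\frac{\hat\xi}{d(\zeta_0)}=\int_0^{\hat\zeta}\frac{d(\zeta_0+z)}{d(\zeta_0)}\,dz .$$
The right side has bounded derivatives in $(\zeta_0,\hat\zeta)$ for small $\hat\zeta$, and its $\hat\zeta$-derivative at zero is one. The $H^s$ composition estimate, with (4.3) and (4.4), gives
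$$\|\hat\zeta\|\lesssim r^{-\beta_*-\eta}\|W\|\lesssim\epsilon^{3/4}r^{\sigma-\beta_*-\eta}.\tag{4.9}$$

For $x\ge1$, the $\zeta$-derivatives of $n$, $\rho$ and $p$ are $O(x)$, so the remainders of these three quantities are $\lesssim xr^{-\eta}\|\hat\zeta\|$. For $x\le1$, no negative power of $r$ occurs in (4.9), and $\|\hat y\|\lesssim\epsilon^{3/4}\lesssim x^{1/m}$. Each of $n,\rho,p$ is $y^m$ times a smooth function, so the remainders are $\lesssim x^{1-1/m}\|\hat\zeta\|\le x^{1/2}\|\hat\zeta\|$. In both cases
$$\|\hat n\|+\|\hat\rho\|+\|\hat p\|\lesssim\epsilon^{1/2}r^{-1-\eta}\|\hat\zeta\|\lesssim\epsilon r^{\kappa-1}.\tag{4.10}$$

### 4.3 Estimate of the metric

Suppose that $\phi_{rr}-\phi_{tt}+k\phi_r/r=g$ with $k=0$ or $1$. Commuting with $\partial_t$, multiplying by $\phi_r$ and integrating in $t$ gives
$$\frac d{dr}\|\partial\phi\|\le\|g\|.\tag{4.11}$$
The singular term has a favorable sign because we integrate outward.

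Integration of (4.7) gives $\|\hat R/r\|\lesssim\epsilon^{3/4}$ and $\|\omega-\gamma_B\|\lesssim\epsilon^{3/4}r$. Hence $\|S\|\lesssim\epsilon$ by (4.4) and (4.10). Applying (4.11) to (2.1), we get
$$\|\partial\hat R\|\lesssim\epsilon r,\qquad\|\hat R\|\lesssim\epsilon r^2,\qquad\|\partial\ln(R/r)\|\lesssim\epsilon .\tag{4.12}$$

Next subtract (4.6) from (2.2) and (2.3). The sources for $\hat\psi$ and $\hat\gamma$ consist of:

- $e^{2\omega}\hat\rho$ and $e^{2\omega}\hat p$, which are $O(\epsilon r^{\kappa-1})$;
- $(e^{2\omega}-e^{2\gamma_B})$ times $\rho_0$ or $p_0$, which is $O(\epsilon^{7/4})$;
- $\partial\psi\,\partial\ln(R/r)$ and $(\partial\psi)^2$, which are $O(\epsilon^{3/2})$;
- the $O(\epsilon)$ errors in (4.6).

Thus (4.11) yields
$$\|\partial\hat\psi\|+\|\partial\hat\gamma\|\lesssim\epsilon r^\kappa .\tag{4.13}$$

### 4.4 Estimate of the fluid

We have $\|\lambda_\pm\|+\|a_\pm\|\lesssim\epsilon r^{-\eta}$. Since $\partial_-\gamma_B=0$, (4.12) and (4.13) give $\|G_\pm\|\lesssim\epsilon r^{-\eta}$. Subtracting (4.2) from (2.8), we obtain
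$$(D-a_\pm\partial_v)W_\pm=\frac1r(MW)_\pm+g_\pm,\qquad\|g\|\lesssim\epsilon r^{-\eta},\tag{4.14}$$
where $M$ is the derivative of $Q$ at the steady flow.

The source $g$ contains $G_\pm$, the term $a_\pm\partial_v(\theta_0\pm\xi_0)$, and the quadratic remainder of $Q/r$. To bound the last of these, note that
$$\partial_\xi Q_\pm=\frac{\mp\beta}{(1\pm c\coth\theta)^2},\qquad\partial_\theta Q_\pm=O(\epsilon).$$
These have bounded derivatives in $(\zeta,\theta)$. The quadratic remainder is therefore
$$\lesssim r^{-1-\eta}\|W\|(\|W\|+\|\hat\zeta\|)\lesssim\epsilon^{3/2}r^{2\sigma-\beta_*-1-\eta}\lesssim\epsilon .$$

The same formulas show that $|\partial_v^jM|\lesssim r^{-\eta}$ and that the operator norm satisfies
$$|M|\le\frac{|\beta|}{(1-c\coth\theta_0)^2}+C\epsilon .$$
Now $c\to0$ at both low and high density, and $\beta\to1/m\le1/2$ at low density. Hence, for small $\epsilon$, $|M|\le\beta_*$ when $n_0$ lies outside a fixed interval $[n_1,n_2]\subset(0,\infty)$. Inside this interval, $|M|$ is bounded by a constant $M_*$.

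We remove the contribution of the intermediate densities by a weight. Let $\Omega(n)>0$ be smooth, nondecreasing, and constant for small and for large $n$, with $d\ln\Omega/d\ln n\ge M_*$ on $[n_1,n_2]$. By (4.2), $\Omega=\Omega(n_0)$ obeys
$$|M|+rD\ln\Omega\le\beta_* .$$

For $0\le j\le s$, let $Z_j=\|\Omega\,\partial_v^jW\|_{L^2}$. Apply $\partial_v^j$ to (4.14), multiply by $\Omega^2\partial_v^jW$, and integrate. The transport term, after integration by parts, and the commutator with $a_\pm$ are both bounded by $C\epsilon r^{-\eta}\|W\|$. We find
$$\frac{dZ_j}{dr}\le\frac{\beta_*}rZ_j+Cr^{-1-\eta}\sum_{i<j}Z_i+C\epsilon r^{-\eta}.$$
Since $Z_j(\delta)=0$ and $\beta_*<1$, induction on $j$ gives $Z_j\lesssim\epsilon r^{1-(j+1)\eta}$. Hence
$$\|W\|\lesssim\epsilon r^{1-\eta}.\tag{4.15}$$

Take $s=2$. For small $\epsilon$, the bounds (4.12), (4.13) and (4.15) strictly improve (4.7). By (4.9) the solution stays in a compact subset of the state space for each $\delta$. It therefore exists on $[\delta,L]$, with bounds independent of $\delta$.

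Now keep $\epsilon$ fixed and take any $s>2$. The improved bounds carry higher powers of $r$ than (4.7), so the same argument closes on $[\delta,r_s]$ for some $r_s>0$ independent of $\delta$. The $C^1$ bound carries the $H^s$ estimate from $r_s$ to $L$. By the Arzelà–Ascoli theorem, a subsequence converges as $\delta\to0$ to a smooth solution of (2.1)–(2.3) and (2.8) on $0<r\le L$. This limit satisfies (4.8)–(4.10), (4.12), (4.13) and (4.15), which proves (ii).

### 4.5 Constraints

The stress tensor is conserved where $n>0$ and in the interior of the vacuum, hence everywhere by continuity. By (2.5), it suffices to show that $C_\pm\to0$ as $r\to0$.

For $t\notin[0,\ell]$ this follows from (4.8). For $0<t<\ell$, put $\mu=\gamma_B'/(\sinh\theta_a\cosh\theta_a)$. Equations (4.1), (4.5), (4.10), (4.13) and (4.15) give the locally uniform limits
$$\theta\to\theta_a,\qquad Re^{2\omega}(\rho\pm p)\to\mu,\qquad\partial_\pm\gamma\to\gamma_B'(1\pm\tanh\theta_a)=\mu e^{\pm\theta_a}\sinh\theta_a .\tag{4.16}$$
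By (4.12), $\partial_\pm R\to\pm1$ and $\partial_\pm^2R=2R_{tt}\pm2R_{tr}-S\to-\mu$. Also $R(\partial_\pm\psi)^2\to0$. Therefore
$$C_\pm\to\mu\left(-1\mp2e^{\pm\theta_a}\sinh\theta_a+e^{\pm2\theta_a}\right)=0 .$$
The rays ending at $t=0$ and $t=\ell$ are covered by continuity. Thus all the Einstein equations hold.

### 4.6 The singularity and its visibility

Since $R^\mu{}_\mu=\rho-3p$, the limit (3.3) follows from (4.16). Each flow line has bounded $dv/dr$, and it reaches the axis in the finite proper time $\int e^\omega dr/\sinh\theta$.

By (2.6), the particle number $\int_{-\infty}^vRe^\omega n\sinh\theta\,dv'$, taken at fixed $r$, is constant along flow lines. By (4.10), it tends uniformly to $\epsilon^{1/2}\int_{-\infty}^ve^{\gamma_B}w^mdv'$ as $r\to0$. On a line with $n>0$ it lies strictly between zero and the total number. Such a line therefore ends at $0<t<\ell$, which proves (iii).

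It remains to extend the solution to large $r$. The part $v\le\ell+2$, $t\ge-T-1$ lies in $r<L$, and the region $v>\ell$ is vacuum. There (2.1) and (4.8) give $R=(v-\tilde u(u))/2$, where $\tilde u'=1+O(\epsilon)$ and $\tilde u=u$ for $u\ge\ell$. Extend $\tilde u$ to all $u$, with $\tilde u'$ close to one and equal to one for large $-u$. In the null coordinates $(\tilde u,v)$, (2.2) is the axisymmetric wave equation $\Box\psi=0$ of flat $2+1$ space.

Let $\chi(v)$ be a cutoff equal to 1 for $v\le\ell+1$ and to 0 for $v\ge\ell+2$. Let $\chi_1(t)$ equal 1 for $t\ge-T$ and 0 for $t\le-T-1$. In $v>\ell$, replace $\psi$ by $\chi\psi-\phi$, where $\phi$ is the retarded solution of
$$\Box\phi=\chi_1\Box(\chi\psi).$$
The source is smooth and compactly supported in $v\ge\ell+1$, because $\psi$ vanishes near the axis there. The new $\psi$ therefore agrees with the old one for $v\le\ell+1$ and solves the wave equation for $t\ge-T$. It is bounded, has finite energy, and vanishes at large $r$ on each time slice.

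The vacuum constraints (2.4) are then integrable and determine $\gamma$, which is bounded because the wave energy is finite. Together with (4.8), this proves (i). Along $u=\text{const}$, both $R$ and the affine parameter $\int e^{2\omega}dv$ tend to infinity, which proves (iv). ∎

## 5. When does pressure stop the collapse?

### 5.1 Axis of Morgan's type

We first show that (3.1) is necessary for the kind of collapse just constructed.

**Theorem 2.** *Assume (E1) and $h_\infty=\infty$. Consider a smooth solution on $t_1\le t\le t_2$, $0<r\le r_1$. Suppose that $R\to0$ uniformly as $r\to0$, that $\omega$, $\partial_+\gamma$ and $\partial_+R$ are bounded, and that $\theta\ge0$ in the fluid. Then no particles enter the axis:*
$$J(r):=\int_{t_1}^{t_2}Re^\omega n\sinh\theta\,dt\longrightarrow0\qquad(r\to0).$$

*Proof.* Adding (2.1) to $C_+=0$, we get
$$\partial_t\partial_+R-\partial_+\gamma\,\partial_+R+R(\partial_+\psi)^2+Re^{2\omega}\left(nhe^\theta\sinh\theta+p\right)=0 .$$
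Integrate in $t$ and drop the nonnegative terms containing $\partial_+\psi$ and $p$. This gives
$$\int_{t_1}^{t_2}(he^\theta)\,Re^\omega n\sinh\theta\,dt\le C,$$
with $C$ independent of $r$.

For any $K$, the times at which $he^\theta\ge K$ thus contribute at most $C/K$ to $J$. At the other times $h<K$ and $0\le\theta<\ln K$. Since $h_\infty=\infty$, the density is then bounded in terms of $K$, and the contribution to $J$ tends to zero with $R$. Hence $\limsup_{r\to0} J\le C/K$ for every $K$. ∎

The solutions of Theorem 1 satisfy these conditions on the metric and the flow, and they have $\lim J>0$. Among fluids obeying (E1) and (E2), absorption by such an axis is therefore possible if and only if (3.1) holds. For example, $c^2=1/\ln n$ has $p/\rho\to0$ but cannot be absorbed.

### 5.2 Arbitrary speed and gravitational field

We now drop all assumptions on the size of the metric functions and the direction of the flow, and ask whether the fluid can accumulate at an axis that is still regular. We follow the idea of Apostolatos and Thorne [10] of using the $C$-energy. For an extended fluid there is an obstacle. The $C$-energy of the matter carries a factor $e^{-\psi}$, and a large $\psi$ can offset the cost of compression. We must therefore also bound $\psi$.

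The fluid need not be barotropic. We assume that the particle number is conserved and that
$$0\le p\le k_*\rho,\quad k_*<1,\qquad\rho\ge n\mathcal E(n),\tag{5.1}$$
where $\mathcal E>0$ is nondecreasing and $\mathcal E(n)/n$ is nonincreasing. For a barotropic fluid we may take $\mathcal E=\rho/n$. For a gas with shocks we may take the energy per particle at the least initial entropy, since the entropy cannot decrease.

Consider a piecewise smooth solution on $\Delta=\{0\le t<t_*,\ r\ge0,\ v\le v_0\}$. We allow timelike shocks across which $\gamma$, $\psi$, $R$ and $\partial R$ are continuous. The axis is regular, so $R=0$ and $f=1$ there. The initial slice is untrapped, meaning $R_r>|R_t|$.

Rescale $z$ so that $\psi(0,v_0)=0$, and put
$$R_0=R(0,v_0),\qquad\Lambda=-\tfrac12\ln f(0,v_0),\qquad\Psi(R)=\sqrt{\Lambda\ln(R_0/R)} .$$
Let $N(t,a)=\int_{R\le a}Re^\omega n\cosh\theta\,dr$ be the particle number per unit $z$ and $\varphi$ on the time slice of $\Delta$.

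**Theorem 3.** *For $0\le t<t_*$, $0<a\le R_0$ and $0<\tau<2$,*
$$N(t,a)\le2e^\Lambda\int_0^aR^{1-\tau}e^{\Psi(R)}dR+\frac1{1-k_*}\sup_{0<R\le a}\frac{e^{\Psi(R)}}{\mathcal E(R^{-\tau})}.\tag{5.2}$$
*Suppose in addition that*
$$A:=\liminf_{n\to\infty}\frac{\ln\mathcal E(n)}{\sqrt{\ln n}}>\sqrt{\Lambda/2}.\tag{5.3}$$
*Then a fluid layer enclosing a number $N>0$ has $R\ge a_*>0$ throughout $\Delta$. The constant $a_*$ depends only on $N$, $\Lambda$, $R_0$, $k_*$ and $\mathcal E$.*

*Proof.* We begin with the known absence of trapping and monotonicity of the $C$-energy [1, 2]. Write $R_\pm=\pm\partial_\pm R$, so that $f=e^{-2\gamma}R_+R_-$. By (2.1) and (2.4),
$$\partial_-R_+\ge0,\qquad\partial_-(e^{-2\gamma}R_-)\ge0 .$$
Every point of $\Delta$ lies on an ingoing ray from the initial slice, so $R_\pm>0$. The same equations give
$$\mp\partial_\pm f=e^{-2\gamma}R\Big[R_\mp\big\{2(\partial_\pm\psi)^2+e^{2\omega}(\rho+p)e^{\pm2\theta}\big\}+R_\pm e^{2\omega}(\rho-p)\Big].\tag{5.4}$$

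Along an ingoing ray or a time slice, traversed in the direction of increasing $R$, (5.4) implies
$$-\frac{d\ln f}{dR}\ge2R\Big(\frac{d\psi}{dR}\Big)^2 .\tag{5.5}$$
On a ray this is immediate. On a slice we use the Cauchy–Schwarz inequality in the form
$$\psi_r^2\le\frac{R_r}{2R_+R_-}\left\{R_-(\partial_+\psi)^2+R_+(\partial_-\psi)^2\right\}.$$
In particular, $f\le1$.

Join any point of $\Delta$ to $(0,v_0)$ by following its ingoing ray back to $t=0$ and then the initial slice. Along this path (5.5) gives $f\ge e^{-2\Lambda}$ and $\int R(d\psi/dR)^2dR\le\Lambda$. Hence
$$|\psi|\le\Big(\Lambda\int_R^{R_0}\frac{dR'}{R'}\Big)^{1/2}=\Psi(R).\tag{5.6}$$

Now write $R_\pm=e^\gamma\sqrt f\,e^{\pm\alpha}$ and $\theta'=\theta-\alpha$. Keeping only the matter terms of (5.4), we have
$$-\partial_r\sqrt f\ge Re^{\gamma-2\psi}\left(\rho\cosh\theta\cosh\theta'+p\sinh\theta\sinh\theta'\right).$$
Put $\tilde n=n\cosh\theta'$ and $N_r=Re^\omega n\cosh\theta$. Since $\mathcal E(n)/n$ is nonincreasing, $\mathcal E(n)\cosh\theta'\ge\mathcal E(\tilde n)$. By (5.1) and (5.6),
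$$N_r\le\frac{e^{\Psi(R)}}{(1-k_*)\,\mathcal E(\tilde n)}\,\big(-\partial_r\sqrt f\,\big).\tag{5.7}$$
On the other hand, $\cosh\theta\le2\cosh\theta'\cosh\alpha$ and $R_r=e^\gamma\sqrt f\cosh\alpha$. Therefore
$$N_r\le2e^\Lambda Re^{\Psi(R)}\,\tilde n\,R_r .\tag{5.8}$$
Use (5.8) where $\tilde n\le R^{-\tau}$ and (5.7) elsewhere. The total decrease of $\sqrt f$ is at most one, so integration gives (5.2).

Under (5.3), choose $\tau<2$ with $A^2\tau>\Lambda$. Both terms of (5.2) then tend to zero as $a\to0$. The number enclosed by a fluid layer is constant, so its radius is bounded below. ∎

The circumferential radius $Re^{-\psi}$ is also bounded below, by (5.6). If $p/\rho\ge k>0$ for a barotropic fluid, then $\mathcal E\gtrsim n^k$ at high density, and (5.3) holds for every $\Lambda$. The choice $\tau=2/(1+k)$ gives, for small $a$,
$$N(t,a)\le C\,a^{2k/(1+k)}\exp\sqrt{\Lambda\ln(R_0/a)} .$$
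For radiation, $k=1/3$, the power is $a^{1/2}$. The constant does not depend on the speed of the fluid.

### 5.3 Sharpness of the threshold

The constant in (5.3) cannot be lowered in any bound that depends only on the quantities listed in Theorem 3. Suppose that $\rho=n\mathcal E(n)$ and
$$\Big(\limsup_{n\to\infty}\frac{\ln\mathcal E(n)}{\sqrt{\ln n}}\Big)^2<\frac{\Lambda'}2,\qquad\Lambda'<\Lambda .$$
Take time-symmetric data with $R=r$, for which the constraints reduce to $\gamma_r=r(\psi_r^2+e^{2\omega}\rho)$. Let $\psi$ be a smoothing of Moser's function [17],
$$\psi=\sqrt{\frac{\Lambda'}{\ln(R_0/a)}}\;\ln\frac{R_0}{\max(r,a)} .$$
It contributes $\Lambda'+o(1)$ to $\gamma(R_0)$.

Place a fixed number $N$ of particles in $r<a$, with a fixed smooth profile in $r/a$. Their maximal density satisfies $\ln n=(2+o(1))\ln(1/a)$. They lower $\sqrt f$ by at most $N\mathcal E(n)e^{-\Psi'}$, where $\Psi'=\sqrt{\Lambda'\ln(R_0/a)}$, and this tends to zero with $a$. Hence any number $N$ can be placed within an arbitrarily small radius while $-\frac12\ln f(R_0)<\Lambda$. This argument does not show that such states arise from one fixed initial state.

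## 6. Summary and discussion

The two conclusions suggested by the linear analysis of Ref. [4] have counterparts in the full theory. A soft fluid can collapse from regular data to a globally naked scalar singularity, and the metric then stays close to Morgan's all the way to the axis. The exact criterion for this type of collapse is the convergence of $\int^\infty dp/(\rho+p)$. If $p/\rho$ is bounded away from 0 and 1, no layer enclosing a positive number of particles can approach a regular axis, however fast it moves.

The family $c^2=(\ln n)^{-\nu}$ shows how narrow the transition is.

| Exponent | Result |
|---|---|
| $\nu>1$ | Exact collapse to a naked singularity exists (Theorem 1). |
| $0<\nu\le1$ | An axis of Morgan's type cannot absorb the fluid (Theorem 2). |
| $0<\nu<1/2$ | No layer approaches a regular axis, for any mass and speed (Theorem 3). |

For $1/2\le\nu\le1$, it remains open in general whether the fluid can reach the axis with unbounded $\psi$.

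Two limitations should be kept in mind. First, Theorem 1 is an existence theorem, in which the initial data are determined from the behavior at the axis. We have not proved stability under general perturbations of those data, or uniqueness beyond the Cauchy horizon. Second, Theorem 3 does not exclude singularities that contain no particles, such as a focusing shock or an implosion of the kind known for relativistic fluids in flat spacetime [18]. It shows that, under (5.3), a first singularity on the axis must have zero particle number per unit length.
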